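# A short proof of the existence threshold for separate variable blow-up profiles of $u_t=\Delta u^m+|x|^\sigma u^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $N\ge4$, the equation $u_t=\Delta u^m+|x|^\sigma u^m$ has a radial, compactly supported blow-up solution with separate variables exactly when $\sigma<\sigma_c=2(m-1)(N-1)/(3m+1)$. The known proof of existence analyses a three-dimensional dynamical system. We give a short elementary proof of both directions. Existence follows from a direct minimization and one pointwise bound, and non-existence follows from one monotone quantity. The same tools give the companion classification theorems, and show that the profile is unique for $N\ge4$.

## 1. Introduction

Let $m>1$, $N\ge2$ and $\sigma\ge0$. The ansatz $u=(T-t)^{-1/(m-1)}f(|x|)$ turns $u_t=\Delta u^m+|x|^\sigma u^m$ into

$$(f^m)''+\frac{N-1}{r}(f^m)'+r^\sigma f^m=\frac{f}{m-1}.\tag{1}$$

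Following Iagar and Sánchez [1], a nontrivial solution $f\ge0$ of (1) is a *good profile* if it starts in one of three ways:

- **(P1)** $f(0)>0$ and $f'(0)=0$.
- **(P2)** $f(0)=(f^m)'(0)=0$.
- **(P3)** $f(\alpha)=(f^m)'(\alpha)=0$ for some $\alpha>0$, and $f>0$ just to the right of $\alpha$.

It has an *interface* at $\omega<\infty$ if $f(\omega)=(f^m)'(\omega)=0$ and $f>0$ just to the left of $\omega$. Profiles are extended by zero before $\alpha$ and after $\omega$. The label (P2) is reserved for profiles that do not vanish identically near $0$. Put

$$\sigma_c=\frac{2(m-1)(N-1)}{3m+1}.$$

**Theorem A.** *Let $N\ge4$ and $\sigma\ge0$. A good profile with interface exists if and only if $\sigma<\sigma_c$.*

This contains the main theorem of [1], Theorem 1.2. The next statement contains its other three theorems, Theorems 1.3–1.5.

**Theorem B.**

1. *Let $N\ge4$. For $0\le\sigma<\sigma_c$ the good profile with interface is unique, and it depends continuously on $\sigma$ in the supremum norm. There are $0<\sigma_0\le\sigma^0<\sigma_c$ such that it has type (P1) for $\sigma<\sigma_0$, type (P3) for $\sigma>\sigma^0$, and type (P2) for $\sigma\in\{\sigma_0,\sigma^0\}$. When it has type (P2),*
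$$f(r)\sim\Big[\frac{m-1}{2m(mN-N+2)}\Big]^{1/(m-1)}r^{2/(m-1)}\qquad\text{as } r\to0.\tag{2}$$
2. *Let $N\in\{2,3\}$ and $0\le\sigma\le\sigma_c$. Good profiles with interface exist, and all of them have type (P1).*
3. *Suppose that $\sigma\ge\sigma_1:=N(m-1)/(m+1)$, or that $N\ge4$ and $\sigma\ge\sigma_c$. Then there is no good profile defined on all of $[0,\infty)$, with or without interface.*

The proofs allow real $N>1$. With $N^*=(4m+2)/(m+1)\in(3,4)$, one may replace "$N\ge4$" by "$N>N^*$" and "$N\in\{2,3\}$" by "$1<N<N^*$".

### Previous results

For $N\ge4$, Iagar and Sánchez [1] proved existence for $0<\sigma<\sigma_c$ and non-existence for $\sigma_c\le\sigma\le2(N-3)$. They convert (1) into a quadratic system in $\mathbb R^3$ and study its finite and infinite critical points. They then expand two invariant manifolds, construct a separating surface, shoot along a stable manifold and exclude nontrivial limit sets. We know of no other existence proof in this range.

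Iagar and Laurençot [2] extended non-existence to all $\sigma\ge\sigma_c$, using a regularized weighted Pohozaev identity and a passage to the limit. They also obtained non-existence for $\sigma\ge\sigma_1$ in every dimension, with a better bound for $N=3$. Their theorem covers non-radial solutions of finite energy, which we do not consider.

For negative $\sigma$, the same authors proved existence by minimization [3], and uniqueness among non-increasing radial profiles [4]. See [4] also for references on the classical case $\sigma=0$.

### What is new

The main contribution is the proof of Theorem A in Section 3. It uses no phase space, shooting or asymptotic expansion. Beyond calculus and basic integration theory, it needs only compactness in $H^1$ of a bounded interval.

The proof also explains the threshold. Let $a=2m(N-1)/(3m+1)$. Finite energy forces $r^af^m$ to be bounded, so the reaction term is negligible at infinity when $\sigma<\sigma_c$. The same function $r^af^m$ solves an oscillator equation whose energy is strictly increasing when $N\ge4$ and $\sigma\ge\sigma_c$.

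To our knowledge, the uniqueness and continuity statements in Theorem B are new for $\sigma>0$. We do not address the conjecture of [1] that $\sigma_0=\sigma^0$.

Several ingredients come from earlier work.

- The minimization problem is that of [3]. The compactness argument there uses $\sigma<0$ and rearrangement. We replace it by a version of Strauss's radial lemma [5], in the spirit of Ni's treatment of the Hénon equation [6].
- Lemma 1 is the standard dead-core barrier [7].
- Our energy is a generalized Pohozaev function of the kind used in [8, 9, 10]. For $\sigma=\sigma_c$, its zero set is the separating surface of [1].
- The function $X$ in the uniqueness proof is taken from Shioji and Watanabe [10].

No result from these papers is assumed below.

## 2. Notation

Set $q=1/m\in(0,1)$ and $v=(m-1)^{m/(m-1)}f^m$. Write $\Delta v=v''+\frac{N-1}{r}v'$ and $d\mu=r^{N-1}dr$. Equation (1) becomes

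$$\Delta v+r^\sigma v=v^q.\tag{3}$$

We use the constants

$$a=\frac{2(N-1)}{3+q},\qquad d=N-2-a,\qquad \beta=\frac2{1-q},\qquad K=\beta(\beta+N-2).$$

They satisfy

$$\sigma_c=(1-q)a,\qquad N-1-2a=-\frac{\sigma_c}2,\qquad 2d+2=2a-\sigma_c=(1+q)a,\qquad \beta-2=q\beta.$$

Also $d=\frac{1+q}{3+q}(N-N^*)$, so $d>0$ for $N\ge4$ and $d<0$ for $N\le3$.

A *solution* will mean a function $v\in C^1[0,\infty)\cap C^2(0,\infty)$ that satisfies (3), with $v\ge0$, $v\not\equiv0$ and $v'(0)=0$. Every solution satisfies

$$r^{N-1}v'(r)=\int_0^r(v^q-t^\sigma v)\,d\mu(t).\tag{4}$$

A *bump* is a solution whose positivity set $\{r>0:v(r)>0\}$ is a bounded interval $(\alpha,\omega)$. Every bump gives a good profile with interface. Its type is (P1) if $v(0)>0$, (P2) if $\alpha=0=v(0)$, and (P3) if $\alpha>0$.

Conversely, a good profile with interface gives a compactly supported solution. At a zero $r>0$ of a solution we have $v'=0$, since $v\ge0$, and then $v''=0$ by (3). Hence every compactly supported solution splits into bumps, one for each component of its positivity set. It therefore suffices to study bumps.

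## 3. Proof of Theorem A

### 3.1. Non-existence for $N\ge4$ and $\sigma\ge\sigma_c$

For any solution $v$, put $w=r^av$. Since

$$r^a\Delta v=w''+\frac{N-1-2a}{r}\,w'-\frac{ad}{r^2}\,w,$$

equation (3) reads

$$r^{-\sigma_c}\Big(w''-\frac{\sigma_c}{2r}w'\Big)+Qw=w^q,\qquad Q(r)=r^{\sigma-\sigma_c}-ad\,r^{-2-\sigma_c}.$$

Multiplying by $2w'$ gives

$$E'=Q'w^2,\qquad\text{where}\quad E=r^{-\sigma_c}w'^2+Qw^2-\tfrac2{1+q}w^{1+q}.\tag{5}$$

In terms of $v$,

$$E=r^{2d}\Big[(rv'+av)^2+(r^{\sigma+2}-ad)v^2-\tfrac2{1+q}r^2v^{1+q}\Big].\tag{6}$$

Let $N\ge4$, so that $d>0$. By (6), $E$ vanishes at $r=0$ and at every zero of $v$. Thus $E(\alpha)=E(\omega)=0$ for every bump. But if $\sigma\ge\sigma_c$, then $Q'>0$, and $E$ is strictly increasing on $(\alpha,\omega)$ by (5). So no bump exists. ∎

### 3.2. Existence for $N>1$ and $0\le\sigma<\sigma_c$

**Lemma 1.** *Let $0\le r_1<r_0<r_2$, $\kappa>0$ and $\phi(r)=(\kappa/K)^{\beta/2}|r-r_0|^\beta$. Let $v\in C[r_1,r_2]\cap C^2(r_1,r_2)$ be nonnegative, with $\Delta v\ge\kappa v^q$. If $v\le\phi$ at $r_1$ and at $r_2$, then $v(r_0)=0$.*

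*Proof.* Since $\beta>2$ and $(r-r_0)/r\le1$, the function $\phi$ is $C^2$ and

$$\Delta\phi\le K(\kappa/K)^{\beta/2}|r-r_0|^{\beta-2}=\kappa\phi^q.$$

At a positive interior maximum of $v-\phi$ we would have $0\ge\Delta(v-\phi)\ge\kappa(v^q-\phi^q)>0$. Hence $v\le\phi$ throughout, and $\phi(r_0)=0$. ∎

For locally absolutely continuous $u$ on $(0,\infty)$, define

$$I(u)=\int_0^\infty\Big(\frac{u'^2}{2}+\frac{|u|^{1+q}}{1+q}\Big)d\mu,\qquad J(u)=\int_0^\infty r^\sigma u^2\,d\mu.$$

We minimize $I$ subject to $J=1$.

**Step 1: a pointwise bound.** Suppose $I(u)\le M$, and let $C$ denote constants depending only on $M,m,N$. We have $\liminf_{r\to\infty}|u(r)|=0$ and

$$\big|\big(|u|^{(3+q)/2}\big)'\big|\le2|u|^{(1+q)/2}|u'|\le u'^2+|u|^{1+q}.$$

Integrating from $r$ to $\infty$ gives $r^{N-1}|u(r)|^{(3+q)/2}\le2M$. Therefore

$$|u(r)|\le Cr^{-a},\qquad\text{and so}\qquad r^\sigma|u(r)|^{1-q}\le Cr^{\sigma-\sigma_c}.\tag{7}$$

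For $r\le1$, Cauchy–Schwarz also gives $|u(r)|\le|u(1)|+\int_r^1|u'|\,dt\le Cr^{-(N-1)/2}$. Consequently, for $0<\varepsilon\le1\le R$,

$$\int_0^\varepsilon r^\sigma u^2\,d\mu\le C\varepsilon,\qquad \int_R^\infty r^\sigma u^2\,d\mu=\int_R^\infty r^\sigma|u|^{1-q}\,|u|^{1+q}\,d\mu\le CR^{\sigma-\sigma_c}.\tag{8}$$

**Step 2: a minimizer.** Take a minimizing sequence $u_n$. Replacing $u_n$ by $|u_n|$, assume $u_n\ge0$. By (7), the sequence is bounded in $H^1$ of each compact subinterval of $(0,\infty)$. A subsequence therefore converges to some $u\ge0$, uniformly and weakly in $H^1$ on each such interval. Then $I(u)\le\liminf I(u_n)$. Since $\sigma<\sigma_c$, the tails in (8) are uniformly small, so $J(u)=1$. Thus $u$ is a minimizer.

**Step 3: the equation.** Let $I(\psi)<\infty$. Differentiating $I\big((u+s\psi)/J(u+s\psi)^{1/2}\big)$ at $s=0$ gives

$$\int_0^\infty(u'\psi'+u^q\psi)\,d\mu=\lambda\int_0^\infty r^\sigma u\psi\,d\mu,\qquad \lambda=\int_0^\infty(u'^2+u^{1+q})\,d\mu>0.$$

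Take $\psi=1$ on $(0,r]$, $\psi=0$ on $[r+h,\infty)$, and $\psi$ linear in between. Letting $h\to0$, we get, for almost every $r$,

$$r^{N-1}u'(r)=\int_0^r(u^q-\lambda t^\sigma u)\,d\mu(t).$$

The right side is $C^1$, so $u\in C^2(0,\infty)$. Choose $\tau>0$ with $\lambda\tau^{\sigma+2}=1$. Then $v(r)=\tau^{-\beta}u(\tau r)$ satisfies (4), and hence (3).

Suppose $v=O(r^{-k})$ as $r\to0$, with $0\le k<N$. Then (4) gives $v'=O(r^{1-k})$, so $v=O(r^{-\max(k-1,0)})$. Starting from $k=a<N$, we reach $k=0$ after finitely many repetitions, and then $v'=O(r)$. So $v\in C^1[0,\infty)$ with $v'(0)=0$, and $v$ is a solution.

**Step 4: compact support.** By (7), both $v$ and $r^\sigma v^{1-q}$ tend to $0$ at infinity. Hence $\Delta v=(1-r^\sigma v^{1-q})v^q\ge\frac12v^q$ for large $r$. Lemma 1 on $[r_0-1,r_0+1]$ gives $v(r_0)=0$ for all large $r_0$. So $v$ has compact support, and any component of its positivity set yields a bump.

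This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Besides $E$, we use the ordinary energy and the classical Pohozaev function:

$$H=v'^2+r^\sigma v^2-\tfrac2{1+q}v^{1+q},\qquad P=r^NH+(N+\sigma_1)r^{N-1}vv'.$$

Since $N+\sigma_1=2N/(1+q)$, equation (3) gives

$$H'=-\frac{2(N-1)}{r}v'^2+\sigma r^{\sigma-1}v^2,\qquad P'=r^{N-1}\big[(2+\sigma_1)v'^2+(\sigma-\sigma_1)r^\sigma v^2\big].\tag{9}$$

### 4.1. Two lemmas

**Lemma 2 (length).** *There is $L=L(m,N)$ with the following property. If a solution is positive on $(\alpha,\omega)$, where $\omega\le\infty$, and either $E\ge0$ or $P\ge0$ throughout this interval, then $\omega-\alpha\le L$.*

*Proof.* Let $y=v'/v$. For $r\ge1$, either hypothesis gives

$$v^{q-1}\le\frac{1+q}2(y^2+r^\sigma)+\frac{C(1+|y|)}{r},\qquad C=C(m,N).$$

Using $(1-q)/2=1/\beta$ and $r^\sigma\ge1$, we obtain

$$y'=v^{q-1}-r^\sigma-y^2-\frac{N-1}{r}y\le-\frac{1+y^2}{\beta}+\frac{(C+N)(1+|y|)}{r}.$$

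So $(\arctan y)'\le-1/(2\beta)$ for $r\ge R_0(m,N)$. Since the range of $\arctan$ has length $\pi$, we may take $L=R_0+2\pi\beta$. ∎

**Lemma 3 (compactness).** *Let $v_n$ be solutions with exponents $s_n\to\sigma$, where $s_n\ge0$, all supported in $[0,R]$. Then a subsequence converges uniformly to a solution with exponent $\sigma$, supported in $[0,R]$.*

*Proof.* Put $M_n=\max v_n$, $u_n=v_n/M_n$ and $\kappa_n=M_n^{q-1}$. The integral in (4) vanishes at $r=R$. So $v_n^{q-1}\le t^{s_n}$ at some point $t\le R$ where $v_n>0$, and hence $\kappa_n\le R^{s_n}$. Now

$$u_n'(r)=r^{1-N}\int_0^r(\kappa_nu_n^q-t^{s_n}u_n)\,d\mu(t)$$

is uniformly bounded. Along a subsequence, $\kappa_n\to\kappa\ge0$ and $u_n\to u$ uniformly. The limit has $\max u=1$ and satisfies the same integral equation with $\kappa$ and $\sigma$.

If $\kappa=0$, then $u$ solves the linear equation $\Delta u+r^\sigma u=0$ and vanishes on $[R,\infty)$. This forces $u\equiv0$, a contradiction. So $\kappa>0$, and $v_n$ converges to the solution $\kappa^{-\beta/2}u$. ∎

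### 4.2. Part 1: dimensions $N\ge4$

Here $d>0$ and $0\le\sigma<\sigma_c$. Thus $Q'$ is positive before, and negative after, the point

$$r_*(\sigma)=\Big(\frac{(2+\sigma_c)\,ad}{\sigma_c-\sigma}\Big)^{1/(\sigma+2)}.$$

Every bump has $E(\alpha)=E(\omega)=0$. By (5) and Lemma 2, it follows that

$$\alpha<r_*<\omega,\qquad E>0\ \text{ on }(\alpha,\omega),\qquad \omega-\alpha\le L.\tag{10}$$

**Uniqueness.** Let $v_1,v_2$ be bumps, with corresponding $w_i$ and $E_i$. Their positivity intervals intersect in an open interval $D$ containing $r_*$. On $D$ put

$$\rho=\frac{v_2}{v_1}=\frac{w_2}{w_1},\qquad X=\rho^2E_1-E_2.$$

By (5), $X'=(\rho^2)'E_1$, so $X'$ has the sign of $\rho'$. At any point where $\rho'=0$, equations (3) and (5) give

$$\rho''=v_1^{q-1}(\rho^q-\rho),\qquad X=\tfrac2{1+q}\,w_1^{1+q}\rho\,(\rho^q-\rho).\tag{11}$$

Suppose $\rho'(r_0)\ne0$ for some $r_0\in D$. Exchanging $v_1$ and $v_2$ replaces $X$ by $-X/\rho^2$, so we may assume $X(r_0)\le0$. Move from $r_0$ in the direction in which $\rho$ decreases. Stop at the first point $r_1$ that is a critical point of $\rho$ or an endpoint of $D$. Along the way $X$ strictly decreases, so its limit at $r_1$ is negative. Both cases are impossible:

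- If $r_1\in D$, then $\rho'(r_1)=0$ and $\rho''(r_1)\ge0$. By (11), $X(r_1)\ge0$.
- If $r_1$ is an endpoint of $D$, it is an endpoint of the positivity interval of $v_2$. Otherwise $v_1(r_1)=0<v_2(r_1)$, and $\rho$ would tend to infinity. Hence $X\ge-E_2\to0$ at $r_1$.

So $\rho$ is constant, and (11) gives $\rho=1$. By continuity the two positivity intervals coincide, and $v_1=v_2$. Thus there is exactly one bump $v_\sigma$, and it is the only compactly supported solution.

**Continuity.** By (10), $v_\sigma$ is supported in $[0,r_*(\sigma)+L]$. Lemma 3 and uniqueness now show that $\sigma\mapsto v_\sigma$ is continuous on $[0,\sigma_c)$ in the supremum norm.

**Types.** Let $S_1$ and $S_3$ be the sets of $\sigma\in[0,\sigma_c)$ for which $v_\sigma$ has type (P1) and (P3), respectively. They are disjoint.

The set $S_1$ is relatively open, by continuity. It contains $0$: for $\sigma=0$, (9) gives $H(0)>H(\omega)=0$, so $v_0(0)>0$.

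The set $S_3$ contains all $\sigma$ near $\sigma_c$, because $\alpha>r_*(\sigma)-L\to\infty$. To see that it is open, let $v_\sigma$ have $\alpha=3\delta>0$. For $s$ near $\sigma$, the function $v_s$ is uniformly small on $[\delta,3\delta]$. Lemma 1 with $\kappa=\frac12$ then gives $v_s(2\delta)=0$. The positivity interval of $v_s$ contains $r_*(s)>2\delta$, so it lies to the right of $2\delta$. Hence $s\in S_3$.

We may therefore define

$$\sigma_0=\min\big([0,\sigma_c)\setminus S_1\big),\qquad \sigma^0=\max\big([0,\sigma_c)\setminus S_3\big).$$

These are relative boundary points of $S_1$ and $S_3$, respectively. Since the two sets are open and disjoint, neither point lies in either set. So both profiles have type (P2), and $0<\sigma_0\le\sigma^0<\sigma_c$. By construction, $[0,\sigma_0)\subset S_1$ and $(\sigma^0,\sigma_c)\subset S_3$.

**The asymptotics (2).** Let $v$ be a bump of type (P2), and fix $\kappa\in(0,1)$. On some interval $(0,\delta)$ we have $v>0$ and $\kappa v^q\le\Delta v\le v^q$.

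Let $0<r_0<r<\delta$. Since $v(0)=0<v(r_0)$, Lemma 1 on $[0,r]$ forces $v(r)>(\kappa/K)^{\beta/2}(r-r_0)^\beta$. Letting $r_0\to0$ gives

$$v(r)\ge(\kappa/K)^{\beta/2}r^\beta\qquad\text{on }(0,\delta).$$

For the upper bound, (4) shows that $v$ increases on $(0,\delta)$, and then that $v'\le rv^q$ there. Integrating gives $v^{1-q}\le r^2$, so $M=\sup_{(0,\delta)}r^{-\beta}v$ is finite. Inserting $v\le Mt^\beta$ into (4) and integrating gives $M\le M^q/K$. That is, $M\le K^{-\beta/2}$.

Since $\kappa<1$ was arbitrary, $v\sim K^{-\beta/2}r^\beta$. This is (2), because

$$f^{m-1}=\frac{v^{1-q}}{m-1},\qquad K=\frac{2m(mN-N+2)}{(m-1)^2}.$$

This proves part 1. ∎

### 4.3. Part 2: dimensions $N=2,3$

Here $d<0$ and $\sigma\le\sigma_c$, so $Q'<0$. For any bump, $E$ decreases strictly on $(\alpha,\omega)$ to $E(\omega)=0$. Hence $E>0$ on this interval and $E(\alpha+)>0$.

If $\alpha>0$, then (6) gives $E(\alpha)=0$. If $\alpha=0=v(0)$, then $v=O(r)$, and (6) gives $E=O(r^{2d+2})\to0$ as $r\to0$. Both cases are therefore excluded, and every bump has type (P1). By Lemma 2, every bump is supported in $[0,L]$.

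Section 3.2 provides a bump for each $\sigma<\sigma_c$. Letting $\sigma\uparrow\sigma_c$ in Lemma 3 gives a compactly supported solution, and hence a bump, for $\sigma=\sigma_c$. ∎

### 4.4. Part 3: non-existence without a support condition

Let $v$ be a solution and let $(\alpha,\omega)$, with $\omega\le\infty$, be a component of its positivity set. Take $F=P$ if $\sigma\ge\sigma_1$. Otherwise $N\ge4$ and $\sigma\ge\sigma_c$, and we take $F=E$.

In both cases $F(\alpha)=0$, and $F$ is nondecreasing by (9) or (5). Lemma 2 gives $\omega<\infty$. Hence $F(\omega)=0$, and so $F'\equiv0$ on $(\alpha,\omega)$. For $F=E$, this contradicts $Q'>0$. For $F=P$, it forces $v'\equiv0$ on $(\alpha,\omega)$, which is impossible because $v>0$ there and $v(\omega)=0$. ∎
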